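\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}

\title[Closed shells and Ky Fan sums]{Closed Shells, Ky Fan Sums, and Time-Frequency Localization in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Among planar sets of given measure, disks maximize the sum of the first $N$ eigenvalues of the Gaussian time--frequency localization operator, for every $N$. We study the same problem in $\R^{2d}$, $d\ge2$, which was left open by Ramos, and show that it is governed by the shell structure of the spectrum of the ball.

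We prove four results. First, a ball of any size is a local maximizer if and only if $N=\binom{m+d}{d}$ for some $m\ge0$; for all other $N$ the planar inequality has no exact analogue. Second, for these values of $N$, balls are the only global maximizers of small measure. Third, for large measure the inequality holds for all $N$ and all measurable sets up to an error negligible against the perimeter of the ball, and maximizers in the critical range of $N$ converge to balls. Finally, we obtain an asymptotically sharp isoperimetric inequality for concave spectral functionals, among them the entanglement entropy of the lowest Landau level. Exact global optimality for $N=\binom{m+d}{d}$ at arbitrary measure remains open.
\end{abstract}
\maketitle

\section{Introduction}

Which regions of phase space are best at holding several orthogonal signals at once? Let $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$, and consider the short-time Fourier transform
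\[
V_\varphi f(y,\omega)=\int_{\R^d}f(\eta)\,\varphi(\eta-y)\,e^{-2\pi i\eta\cdot\omega}\dd\eta,\qquad f\in L^2(\R^d).
\]
For $\Omega\subset\R^{2d}$ of finite measure, Daubechies' localization operator $\cL_\Omega=V_\varphi^*\mathbf 1_\Omega V_\varphi$ \cite{Dau} is positive, with trace $|\Omega|$ and eigenvalues $\lambda_1(\Omega)\ge\lambda_2(\Omega)\ge\cdots$. The largest total energy that $N$ orthonormal signals can place in $\Omega$ is the \emph{Ky Fan sum}
\[
S_N(\Omega):=\lambda_1(\Omega)+\dots+\lambda_N(\Omega).
\]
The problem of maximizing $S_N$ among sets of given measure has been solved in two cases.
\begin{itemize}
\item[\textbf{(NT)}] (Nicola--Tilli \cite{NT}) \emph{One eigenvalue.} For $N=1$ and every $d$, balls are the maximizers.
\item[\textbf{(DA)}] (De Palma \cite{DP}, Abreu \cite{Ab}) \emph{One dimension.} For $d=1$ and every $N$, disks are maximizers.
\end{itemize}
The proof of (NT) uses a differential inequality that is not sharp for several functions, and the proof of (DA) uses a majorization theorem for a single bosonic mode. Ramos \cite[\S8.3]{Ra} singles out the case $d\ge2$, $N\ge2$ as an open problem.

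\medskip
\noindent\textbf{Shell structure.} The spectrum of a ball consists of \emph{shells}: the $k$-th distinct eigenvalue, counted from $k=0$, has multiplicity $\binom{k+d-1}{d-1}$. Borrowing a term from atomic physics, we call $N$ a \emph{closed-shell number} if
\[
N=N_m:=\binom{m+d}{d}\qquad\text{for some }m\ge0 .
\]
For $d=1$ every $N$ is of this form, and $N=1$ is of this form for every $d$. So (NT) and (DA) are both statements about closed shells. We show that this is no accident. The exact inequality can hold only at closed shells, and we prove it there near the ball and for small measure. For the other values of $N$, its failure is of lower order when the measure is large.

\subsection{Main results}

Sets are measurable and are identified up to null sets. The first result settles the local problem at the ball for all $N$, $d$ and all radii.

\begin{theorem}\label{thm:local}
Let $d\ge2$, $N\ge1$, and let $B\subset\R^{2d}$ be a ball.
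\begin{enumerate}
\item[(i)] If $N$ is a closed-shell number, there is $\delta>0$ such that $S_N(\Omega)\le S_N(B)$ whenever $|\Omega|=|B|$ and $|\Omega\triangle B|<\delta$, with equality only if $\Omega$ is a ball.
\item[(ii)] Otherwise there are sets $\Omega$ with $|\Omega|=|B|$, with $|\Omega\triangle B|$ arbitrarily small, and with $S_N(\Omega)>S_N(B)$.
\end{enumerate}
\end{theorem}

For small measure the dichotomy is global.

\begin{theorem}\label{thm:small}
Let $d\ge2$ and $m\ge0$. There is $v_0=v_0(d,m)>0$ such that every $\Omega\subset\R^{2d}$ with $0<|\Omega|\le v_0$ satisfies
\[
S_{N_m}(\Omega)\le S_{N_m}(B),\qquad |B|=|\Omega|,
\]
with equality only if $\Omega$ is a ball.
\end{theorem}

A set of small measure may be long, thin or scattered, so this does not follow from Theorem~\ref{thm:local}. The proof rests on a sharp bound for the log canonical threshold of an ideal of colength $N_m$, and on a version of P\'olya's lemniscate theorem in $\C^d$.

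We turn to large measure. The critical range is $N=|B|+O(\Per B)$, where $\min(N,|B|)-S_N(B)$ is comparable to the perimeter $\Per B$. Outside this range $S_N(B)$ is within $o(\Per B)$ of the trivial upper bound $\min(N,|B|)$. Let $\mathcal A(\Omega)$ be the Fraenkel asymmetry, that is, the infimum of $|\Omega\triangle B|/|\Omega|$ over balls with $|B|=|\Omega|$.

\begin{theorem}\label{thm:asym}
Let $d\ge1$. As the measure of the ball $B\subset\R^{2d}$ tends to infinity,
\[
\sup_{N\ge1}\ \sup_{|\Omega|=|B|}\ \frac{S_N(\Omega)-S_N(B)}{\Per B}\longrightarrow0 .
\]
Moreover, if $|\Omega_j|=|B_j|\to\infty$, $N(j)=|B_j|+O(\Per B_j)$ and $S_{N(j)}(\Omega_j)\ge S_{N(j)}(B_j)-o(\Per B_j)$, then $\mathcal A(\Omega_j)\to0$.
\end{theorem}

The same argument applies to trace functionals. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:trace}
Let $g\not\equiv0$ be concave on $[0,1]$, with $0\le g(\lambda)\le C(\lambda(1-\lambda))^{a}$ for some $C,a>0$, and put $c_g=\frac1{2\sqrt\pi}\int_\R g(\Phi(y))\dd y$. Then, as $|B|\to\infty$,
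\[
\inf_{|\Omega|=|B|}\Tr g(\cL_\Omega)\sim\Tr g(\cL_B)\sim c_g\Per B .
\]
If $|\Omega_j|=|B_j|\to\infty$ and $\Tr g(\cL_{\Omega_j})\sim c_g\Per B_j$, then $\mathcal A(\Omega_j)\to0$.
\end{theorem}

The choice $g(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$ gives the entanglement entropy of the filled lowest Landau level. The choice $g(\lambda)=\lambda-\lambda^p$, $p>1$, gives the Schatten norms. For the latter the exact inequality is false when $d\ge2$ and $p$ is large; see Proposition~\ref{prop:schatten}.

We do \emph{not} prove that balls are global maximizers of $S_{N_m}$ for every measure. We expect this to be true, but it remains open for $d\ge2$, $m\ge1$ and measure larger than $v_0$.

\subsection{Methods and central identity}

For a subspace $V$ of the Bargmann--Fock space with orthonormal basis $F_1,\dots,F_N$, let $u_V=\sum_i|F_i|^2e^{-\pi|z|^2}$. Ky Fan's principle reads
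\begin{equation}\label{eq:kyfan}
S_N(\Omega)=\max_{\dim V=N}\int_\Omega u_V\dd A .
\end{equation}
We use it to move the problem from sets to densities, and then argue in three ways.

\smallskip
\noindent\emph{(a) Second variation.} The Hessian at a closed shell decouples according to the change in degree. Each block is bounded by an inequality for Poisson weights, uniformly as the radius tends to zero.

\smallskip
\noindent\emph{(b) Singularities of plurisubharmonic functions.} For small measure, what matters is how fast $1-u_V$ can vanish. Two blow-ups reduce this to the two sharp inequalities mentioned after Theorem~\ref{thm:small}.

\smallskip
\noindent\emph{(c) Surface tension.} For large measure, the deficit in \eqref{eq:kyfan} is an interface energy. A gluing argument extracts the sharp surface tension in the plane from (DA). Slicing along the complex line through the normal carries it to $\C^d$.

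\subsection{Relation to the literature}

\noindent\emph{Ky Fan sums.} The planar problem was posed, and solved for radial sets, by Nicola, Riccardi and Tilli \cite{NRT1}, who also proved that maximizers exist \cite{NRT2}. Abreu \cite{Ab} deduced (DA) from De Palma's theorem \cite{DP}, which relies on \cite{DTG}. The underlying majorization fails for several modes \cite{DMLG}. A perturbative two-eigenvalue problem is studied in \cite{Zh}. For $N=1$, local maximizers in the plane were classified in \cite{Ra}, and stability was proved in \cite{GGRT}. Balls maximize the Hilbert--Schmidt norm in every dimension \cite{NR}.

\smallskip
\noindent\emph{Area laws.} The asymptotics of $\Tr g(\cL_\Omega)$ for dilates of a fixed smooth domain are known \cite{CE,LSS}. The point of Theorem~\ref{thm:trace} is the lower bound for arbitrary sets, whose boundaries may oscillate at unit scale. Its proof follows the scheme used for nonlocal phase transitions \cite{AB}.

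\smallskip
\noindent\emph{Complex geometry.} Lemma~\ref{lem:lct} sharpens, at closed shells, the length bound of de Fernex, Ein and Musta\c t\u a \cite{DFEM}, and it uses their reduction to monomial ideals. The use of Gram determinants in Proposition~\ref{prop:lemn} comes from the theory of the transfinite diameter \cite{Za}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and lists the quoted results. Sections~\ref{sec:local} and~\ref{sec:small} prove Theorems~\ref{thm:local} and~\ref{thm:small}. Section~\ref{sec:large}, which is independent of them, proves Theorems~\ref{thm:asym} and~\ref{thm:trace}. Section~\ref{sec:comments} contains the counterexample for Schatten norms and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We identify $\R^{2d}$ with $\C^d$ and write $z=|z|\theta$ and $x=\pi|z|^2$. Lebesgue measure is
\[
\mathrm dA=\frac{x^{d-1}}{(d-1)!}\dd x\dd\sigma(\theta),
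\]
where $\sigma$ is the uniform probability measure on the sphere. We set $B_s=\{x<s\}$, so that $|B_s|=s^d/d!$ and $\Per B_s=2\sqrt\pi\,s^{d-1/2}/(d-1)!$. The Poisson weights are $p_k(x)=e^{-x}x^k/k!$.

\subsection{Main technical inputs}

Besides (DA), we quote the following results.
\begin{itemize}
\item \emph{Semicontinuity of singularity exponents} (Demailly--Koll\'ar \cite[Theorem~0.2]{DK}). Let $G_j\to G\not\equiv0$ locally uniformly on a domain of $\C^d$, with $G_j$ continuous and $\log G_j$ plurisubharmonic. If $G^{-c'}$ is integrable near a compact set $K$ and $0<c<c'$, then for large $j$ the functions $G_j^{-c}$ are bounded in $L^1$ of a neighborhood of $K$. In particular $|K\cap\{G_j<y\}|\le Cy^c$ for all $y>0$.
\item \emph{Monomial ideals} (Howald \cite{Ho}). The function $(\sum_i|z^{\alpha_i}|^2)^{-c}$ is integrable near $0$ if and only if $(1/c,\dots,1/c)$ is an interior point of the convex hull of $\bigcup_i(\alpha_i+\R_+^d)$.
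\item \emph{Lemniscates} (P\'olya \cite{Po}). A monic polynomial $p$ of degree $k\ge1$ on $\C$ satisfies $|\{|p|\le y\}|\le\pi y^{2/k}$. Hence $\int_\omega|p|^2\ge\int_{\omega^*}|z|^{2k}$, where $\omega^*$ is the centered disk with the area of $\omega$.
\item \emph{Sets of finite perimeter.} We use the coarea formula, compactness, De Giorgi's structure theorem and the isoperimetric inequality with its equality case \cite{AFP}, together with the blow-up method of Fonseca and M\"uller \cite{FM}.
\end{itemize}

\subsection{The Bargmann--Fock space}

Let $\mathcal F$ be the space of entire functions with $\int|F|^2e^{-x}\dd A<\infty$. It has the orthonormal basis $e_\alpha=(\pi^{|\alpha|}/\alpha!)^{1/2}z^\alpha$ and the reproducing kernel $K_z(w)=e^{\pi w\cdot\bar z}$. Put $\kappa_z=e^{-x/2}K_z$. After the Bargmann transform and a reflection of $\Omega$,
\[
\cL_\Omega=\int_\Omega\langle\,\cdot\,,\kappa_z\rangle\kappa_z\dd A(z).
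\]
The \emph{symbol} of a bounded operator $A$ is $u_A(z)=\langle A\kappa_z,\kappa_z\rangle$. It determines $A$, it is Lipschitz with constant $C\|A\|$, and $\Tr(\cL_\Omega A)=\int_\Omega u_A$. The function $u_V$ is the symbol of the projection onto $V$. The Weyl operators $T_aF(z)=e^{\pi z\cdot\bar a-\pi|a|^2/2}F(z-a)$ translate symbols, and unitary maps of $\C^d$ rotate them.

Let $\cH_k$ be the space of homogeneous polynomials of degree $k$, let $d_k$ be its dimension and $\Pi_k$ its projection. Then $\Pi_k\kappa_z=p_k(x)^{1/2}\psi_k(\theta)$ for a unit vector $\psi_k(\theta)$, and
\begin{equation}\label{eq:schur}
\int|\langle F,\psi_k(\theta)\rangle|^2\dd\sigma=\frac{\|F\|^2}{d_k}\quad(F\in\cH_k),\qquad \frac{x^{d-1}}{(d-1)!}\,\frac{p_k(x)}{d_k}=p_{k+d-1}(x).
\end{equation}
Hence $\cL_{B_s}$ acts on $\cH_k$ as multiplication by
\begin{equation}\label{eq:ball}
\ell_k=\int_0^sp_{k+d-1}(x)\dd x=\sum_{i\ge k+d}p_i(s).
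\end{equation}

In Sections~\ref{sec:local} and~\ref{sec:small} we fix $d\ge2$ and $m\ge0$, and write $n=m+1$. Let $\cP_m=\cH_0\oplus\dots\oplus\cH_m$, let $P$ be its projection, and let $Q=I-P$. The symbol of $P$ is $u_m(x)=p_0(x)+\dots+p_m(x)$, and $u_m'=-p_m$. For $\dim V=N_m$ put
\[
\cJ_s(V):=\int_{\C^d}\big(u_V-u_m(s)\big)_+\dd A .
\]
If $|\Omega|=|B_s|$ and $V$ attains the maximum in \eqref{eq:kyfan}, then $S_{N_m}(\Omega)\le u_m(s)|B_s|+\cJ_s(V)$. For $\Omega=B_s$ and $V=\cP_m$ this is an equality. Therefore
\begin{equation}\label{eq:bathtub}
S_{N_m}(\Omega)-S_{N_m}(B_s)\le\cJ_s(V)-\cJ_s(\cP_m).
\end{equation}
If $V=T_a\cP_m$ and both sides vanish, then $\Omega=\{u_V>u_m(s)\}=B_s+a$.

\section{Local maximizers: proof of Theorem \ref{thm:local}}\label{sec:local}

\subsection{Open shells}

\begin{proof}[Proof of Theorem~\ref{thm:local}(ii)]
Let $B=B_s$ and $N_m<N<N_{m+1}$. Choose a subspace $V'\subset\cH_n$ of dimension $N-N_m$, and put $V=\cP_m\oplus V'$. By \eqref{eq:ball}, $S_N(B)=\int_Bu_V$. The function $u_V$ is not constant on $\partial B$. Indeed, otherwise the projection onto $V'$ would have the same symbol as a multiple of $\Pi_n$. So there are arbitrarily small balls $D_1\subset B$ and $D_2\subset B^c$ of equal measure with $\sup_{D_1}u_V<\inf_{D_2}u_V$. By \eqref{eq:kyfan}, the set $(B\setminus D_1)\cup D_2$ has a larger Ky Fan sum than $B$.
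\end{proof}

\subsection{Coordinates near a closed shell}

A subspace close to $\cP_m$ is a graph $V_X=\{F+XF:F\in\cP_m\}$ with $X:\cP_m\to\cP_m^\perp$. We extend $X$ by zero to $\cP_m^\perp$, write $\|X\|$ for its Hilbert--Schmidt norm, and put $X_{lk}=\Pi_lX\Pi_k$. We call $X$ \emph{centered} if $X_{nm}$ is orthogonal to all the operators $\cH_m\to\cH_n$ of multiplication by a linear form.

\begin{lemma}\label{lem:center}
If $V$ is close enough to $\cP_m$, then some translate $T_aV$ equals $V_X$ with $X$ centered, and $X\to0$ as $V\to\cP_m$.
\end{lemma}

\begin{proof}
Let $V=V_{X'}$. The block $X_{nm}$ of $T_aV$ is $\Pi_nT_a(I+X')\,[PT_a(I+X')|_{\cP_m}]^{-1}\Pi_m$, which is smooth in $(a,X')$. Its differential in $a$ at $(0,0)$ sends $a$ to multiplication by $\pi z\cdot\bar a$. The implicit function theorem gives the claim.
\end{proof}

Since $V_X^\perp=\{F-X^*F:F\in\cP_m^\perp\}$, we have
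\begin{equation}\label{eq:graph}
1-u_{V_X}(z)=\big\|(I+XX^*)^{-1/2}(Q\kappa_z-X\kappa_z)\big\|^2 .
\end{equation}
The natural norm at scale $s$ is
\[
\|X\|_s^2:=\sum_{k\le m}s^{k-n}\|X\Pi_k\|^2 .
\]
With $\rho=\sqrt s$, write $X=\sum_{k\le m}\rho^{n-k}Y\Pi_k$, so that $\|Y\|=\|X\|_s$. Then \eqref{eq:graph} becomes
\begin{equation}\label{eq:G}
\frac{1-u_{V_X}(\rho\zeta)}{s^n}=G(\rho,Y,\zeta):=e^{-\pi\rho^2|\zeta|^2}\Big\|(I+XX^*)^{-1/2}\Big(\sum_{l\ge n}\rho^{l-n}\Pi_lK_\zeta-YK_\zeta\Big)\Big\|^2 .
\end{equation}
The function $G$ is smooth up to and including $\rho=0$, and its derivatives are bounded on bounded sets.

For $x\ge s$ and $k\le m$ we have $s^{n-k}p_k(x)\le n!\,(s/x)\,p_n(x)$. Also $p_n(x)\le\|Q\kappa_z\|^2=1-u_m(x)$. Thus $\|X\kappa_z\|\le C\|X\|_s\sqrt{s/x}\,\|Q\kappa_z\|$, and \eqref{eq:graph} gives
\begin{equation}\label{eq:outer}
1-u_{V_X}(z)\ge\frac{\big(1-C\|X\|_s\sqrt{s/x}\,\big)_+^2}{1+\|X\|^2}\,\big(1-u_m(x)\big),\qquad x\ge s,
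\end{equation}
with $C=C(m)$.

\subsection{The second variation}

\begin{proposition}\label{prop:local}
For every $s_1>0$ there is $\eta\in(0,1)$ with the following property. If $0<s\le s_1$, and $X$ is centered with $0<\|X\|_s\le\eta$, then $\cJ_s(V_X)<\cJ_s(\cP_m)$.
\end{proposition}

\begin{proof}
Constants may depend on $d$, $m$ and $s_1$, but not on $s$. We abbreviate $p_k=p_k(s)$.

\medskip
\noindent{\bf Step 1: uniform Taylor expansion.}
The ratio $(1-u_m(2s))/(1-u_m(s))$ is at least $1+c$ on $(0,s_1]$. So by \eqref{eq:outer}, for small $\eta$, the set $\{u_{V_X}>u_m(s)\}$ lies in $B_{2s}$. Hence
\[
s^{-n-d}\cJ_s(V_X)=\int_{B_2}\big(G_*(\rho)-G(\rho,Y,\zeta)\big)_+\dd A(\zeta),
\]
where $G_*(\rho)$ is the value of $G(\rho,0,\cdot)$ on $\partial B_1$. As a function of $y=\pi|\zeta|^2$, the function $G(\rho,0,\cdot)$ has derivative $e^{-\rho^2y}y^m/m!$. Thus $G_*(\rho)$ is a regular value, uniformly for $0\le\rho\le\sqrt{s_1}$. For small $Y$ the integrand is therefore supported in a domain bounded by a radial graph that depends smoothly on $Y$. The integral is then smooth in $Y$, with uniformly bounded third derivatives.

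The projection onto $V_X$ is $P+X+X^*+XX^*-X^*X+O(\|X\|^3)$. On $\partial B_s$,
\[
u_X=\sum_{\delta\ge1}u^{(\delta)},\qquad u^{(\delta)}(\theta)=\sum_k\sqrt{p_kp_{k+\delta}}\,\big\langle X_{k+\delta,k}\psi_k(\theta),\psi_{k+\delta}(\theta)\big\rangle ,
\]
where $k$ runs over $0\le k\le m<k+\delta$. The term $u^{(\delta)}$ has frequency $\delta$ under $\theta\mapsto e^{i\phi}\theta$. So these terms are orthogonal, and $u_X$ and $u_X^2$ have mean zero on every centered sphere. Expanding to second order gives
\begin{equation}\label{eq:taylor}
\cJ_s(V_X)-\cJ_s(\cP_m)=\sum_{\delta\ge1}(R_\delta-E_\delta)+O\big(s^{n+d}\|X\|_s^3\big),
\end{equation}
where
\[
E_\delta=\sum_k(\ell_k-\ell_{k+\delta})\|X_{k+\delta,k}\|^2,\qquad R_\delta=\frac{s^{d-1}}{(d-1)!\,p_m}\int|u^{(\delta)}|^2\dd\sigma .
\]
Here $-\sum E_\delta=\int_{B_s}u_{XX^*-X^*X}$, and $\sum R_\delta$ is the contribution of the moving boundary.

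\medskip
\noindent{\bf Step 2: reduction to Poisson weights.}
By \eqref{eq:schur},
\begin{equation}\label{eq:block}
\int|\langle X_{lk}\psi_k,\psi_l\rangle|^2\dd\sigma\le\int\|X_{lk}^*\psi_l\|^2\dd\sigma=\frac{\|X_{lk}\|^2}{d_l}.
\end{equation}
We use the triangle inequality in $L^2(\sigma)$, the second identity in \eqref{eq:schur}, and Cauchy--Schwarz. This gives
\[
R_\delta\le\frac1{p_m}\Big(\sum_k\sqrt{p_kp_{k+\delta+d-1}}\,\|X_{k+\delta,k}\|\Big)^2\le\vartheta_\delta E_\delta,\qquad\vartheta_\delta:=\sum_k\frac{p_k\,p_{k+\delta+d-1}}{p_m(\ell_k-\ell_{k+\delta})} .
\]

\medskip
\noindent{\bf Step 3: the modes $\delta\ge2$.}
Put $r=s/n$, $a=m-k\in[0,\delta-1]$ and $L=k+\delta+d-1$. By \eqref{eq:ball}, the reciprocal of the $k$-th term of $\vartheta_\delta$ is
\[
\sum_{i=0}^{\delta-1}\frac{p_m\,p_{L-i}}{p_k\,p_L}=\sum_{i=0}^{\delta-1}c_{a,i}\,r^{a-i},\qquad c_{a,i}=\prod_{j=k+1}^m\frac nj\ \prod_{j=L-i+1}^L\frac jn .
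\]
In the second product $j\ge k+2$, so each of its factors below $1$ cancels a factor of the first product. If $a\ge1$, the factor $n/(k+1)\ge1+1/n$ survives. If $a=0$, every factor of the second product is at least $1+1/n$. Hence $c_{a,0}\ge1$, and $c_{a,i}\ge1+1/n$ for $i\ge1$.

Let $\Sigma=\sum_{i=0}^{\delta-1}r^{-i}$. Since $\delta\ge2$, the terms with $i\ge1$ add up to at least $\Sigma/(1+r)$. So the reciprocal above is at least $r^a\Sigma\,(1+\frac1{n+s})$. As $\sum_ar^{-a}\le\Sigma$, we obtain
\[
\vartheta_\delta\le\frac{n+s}{n+s+1}\qquad(\delta\ge2).
\]

\medskip
\noindent{\bf Step 4: the mode $\delta=1$.}
Only $k=m$ occurs, and $\vartheta_1=1$. Equality in \eqref{eq:block} means that $X_{nm}^*\psi_n(\theta)$ is parallel to $\psi_m(\theta)$ for all $\theta$. In that case $(X_{nm}F)(z)=h(z)F(z)$ for all $F\in\cH_m$ and $z\ne0$, with $h$ independent of $F$. Taking $F=z_i^m$ shows that $h$ is holomorphic on $\C^d\setminus\{0\}$ and homogeneous of degree one, hence linear. So for centered $X$, inequality \eqref{eq:block} is strict unless $X_{nm}=0$. The space of blocks $X_{nm}$ is finite-dimensional. Therefore $R_1\le\vartheta'E_1$ for some $\vartheta'=\vartheta'(d,m)<1$.

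\medskip
\noindent{\bf Step 5: conclusion.}
We have shown that $\sum(R_\delta-E_\delta)\le-c\sum E_\delta$. Since $\ell_k-\ell_l\ge p_{k+d}\ge cs^{k+d}$ for $k\le m<l$, we also have $\sum E_\delta\ge cs^{n+d}\|X\|_s^2$. For small $\eta$ this dominates the error term in \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(i)]
Let $B=B_s$ and $N=N_m$. We have $\|\cL_\Omega-\cL_B\|\le|\Omega\triangle B|$ and $\ell_m>\ell_{m+1}$. So the span $V$ of the first $N$ eigenfunctions of $\cL_\Omega$ tends to $\cP_m$ as $|\Omega\triangle B|\to0$. By Lemma~\ref{lem:center} and Proposition~\ref{prop:local}, $\cJ_s(V)<\cJ_s(\cP_m)$ unless $V$ is a translate of $\cP_m$. Now apply \eqref{eq:bathtub} and the remark following it.
\end{proof}

\section{Global maximizers of small measure: proof of Theorem \ref{thm:small}}\label{sec:small}

\subsection{The most singular ideal of given colength}

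Let $\mathcal O_a$ be the ring of holomorphic germs at $a$, and $\mathfrak m_a$ its maximal ideal.

\begin{lemma}\label{lem:lct}
Let $\mathcal I\subset\mathcal O_a$ be an ideal with $\dim\mathcal O_a/(\mathcal I+\mathfrak m_a^k)\le N_m$ for all $k$. Then either $\mathcal I\subset\mathfrak m_a^n$, or there are $f_1,\dots,f_p\in\mathcal I$ and $c>d/n$ such that $(\sum|f_i|^2)^{-c}$ is integrable near $a$.
\end{lemma}

\begin{proof}
Let $a=0$. Order $\N^d$ by degree and then lexicographically. The \emph{initial exponent} of a nonzero germ is the least exponent in its Taylor series. Let $D$ be the set of exponents that are not initial exponents of elements of $\mathcal I$. The monomials of degree less than $k$ with exponents in $D$ are independent modulo $\mathcal I+\mathfrak m_0^k$. Hence $\#D\le N_m$.

Choose $f_1,\dots,f_p\in\mathcal I$ with initial terms $z^{\alpha_i}$ such that $\N^d\setminus D=\bigcup_i(\alpha_i+\N^d)$. Choose positive integers $b_1,\dots,b_d$ such that, for each $i$, the weight $b\cdot\alpha$ is strictly smaller at $\alpha_i$ than at the other exponents of $f_i$. (Add a large multiple of $(1,\dots,1)$ to weights that realize the lexicographic order in low degrees.) Then
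\[
\varepsilon^{-b\cdot\alpha_i}f_i(\varepsilon^{b_1}z_1,\dots,\varepsilon^{b_d}z_d)\to z^{\alpha_i}\qquad(\varepsilon\to0).
\]
By the Demailly--Koll\'ar theorem, the second alternative holds if $(\sum|z^{\alpha_i}|^2)^{-c}$ is integrable near $0$ for some $c>d/n$.

Suppose that it is not. By Howald's theorem and the separating hyperplane theorem, there is $w\in\R_+^d$ with $\sum w_i=d$ and $w\cdot\alpha\ge n$ for all $\alpha\notin D$. Thus $D\supset\{w\cdot\alpha<n\}$, and all $w_i$ are positive because $D$ is finite. Assume that $w_1\le1$ is the smallest one, and write $\alpha=(\alpha_1,\alpha')$, $w=(w_1,w')$. For fixed $\alpha'$, at least $(n-w'\cdot\alpha')/w_1$ values of $\alpha_1$ satisfy $w\cdot\alpha<n$.

We sum this bound over $|\alpha'|\le m$. The sum of $n-|\alpha'|$ is $N_m$. By symmetry, the sum of each coordinate of $\alpha'$ equals the sum of $m-|\alpha'|$, which is $N_{m-1}$ (with $N_{-1}=0$). Since $\sum_{i\ge2}(w_i-1)=1-w_1$, we get
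\[
N_m\ge\#D\ge\frac{N_m-(1-w_1)N_{m-1}}{w_1}=N_{m-1}+\frac{N_m-N_{m-1}}{w_1}.
\]
This forces $w_1=1$, so $w=(1,\dots,1)$ and $D\supset\{|\alpha|<n\}$. That is, $\mathcal I\subset\mathfrak m_0^n$.
\end{proof}

\subsection{A lemniscate theorem in $\C^d$}

For a bounded set $\Omega$ of positive measure, let
\[
\Delta_J(\Omega)=\det\Big(\int_\Omega e_\alpha\overline{e_\beta}\dd A\Big)_{|\alpha|,|\beta|\le J}.
\]
There is no Gaussian weight here. This quantity is invariant under unitary maps of $\C^d$.

\begin{lemma}\label{lem:gram}
If $|B_s|=|\Omega|$, then $\Delta_J(\Omega)\ge\Delta_J(B_s)$.
\end{lemma}

\begin{proof}
Write $z=(z_1,z')$. Let $\Omega^*$ be obtained by replacing each slice $\Omega_{z'}\subset\C$ with the centered disk of the same area. Filter $\cP_J$ by the degree in $z_1$. Up to a constant independent of $\Omega$, the number $\Delta_J(\Omega)$ is the product over $k\le J$ of the determinants of the quadratic forms
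\[
q\longmapsto\inf_f\int_\Omega|z_1^kq(z')+f|^2\dd A,\qquad\deg q\le J-k,
\]
where $f$ runs over the elements of $\cP_J$ of degree less than $k$ in $z_1$. By P\'olya's theorem on each slice, this form is at least $\int_{\Omega^*}|z_1^kq(z')|^2\dd A$. The latter is the corresponding form for $\Omega^*$. Hence $\Delta_J(\Omega)\ge\Delta_J(\Omega^*)$.

We pass to the ball in the usual way. Fix a centered ball containing $\Omega$. Let $\mathcal C$ be the family of its subsets $E$ such that $|E|=|\Omega|$, $\Delta_J(E)\le\Delta_J(\Omega)$, and $\mathbf 1_E$ is a nonincreasing function of each $|z_i|$. Symmetrizing $\Omega$ in $z_1,\dots,z_d$ in turn produces an element of $\mathcal C$. By Helly's theorem $\mathcal C$ is compact in $L^1$, so some $E\in\mathcal C$ minimizes $\int_E|z|^2$.

Let $U$ be unitary. Symmetrizing $UE$ in $z_1,\dots,z_d$ leads back into $\mathcal C$, and each step strictly decreases the second moment unless it leaves the set unchanged. Hence $UE=(UE)^*$. So $E$ is invariant under the rotations in every complex line through $0$, and these generate the unitary group. Being radial and monotone, $E$ is a ball.
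\end{proof}

\begin{proposition}\label{prop:lemn}
Let $q_\alpha\in\cP_m$ for $|\alpha|=n$, and let $s>0$. Then
\[
\Omega:=\Big\{\sum_{|\alpha|=n}|e_\alpha-q_\alpha|^2<\frac{s^n}{n!}\Big\}\qquad\text{satisfies}\qquad|\Omega|\le|B_s|.
\]
\end{proposition}

\begin{proof}
The set $\Omega$ is bounded, and we may assume $|\Omega|=|B_{s'}|>0$. We have $\Delta_J(\Omega)=\prod_{l\le J}\det\Sigma_l$, where $\Sigma_l$ is the Gram matrix in $L^2(\Omega)$ of the $e_\alpha$, $|\alpha|=l$, taken modulo polynomials of lower degree.

Write $l=kn+i$ with $0\le i<n$, and let $\mathbf g=(e_\alpha-q_\alpha)_{|\alpha|=n}$. The vector polynomial $\mathbf h=\mathbf g^{\otimes k}\otimes(\sqrt\pi z)^{\otimes i}$ has degree $l$, and its leading part has squared length $x^l/n!^k$. Since $\sum_{|\alpha|=l}|e_\alpha|^2=x^l/l!$, polarization shows that this leading part is $(l!/n!^k)^{1/2}$ times an isometric image of $(e_\alpha)_{|\alpha|=l}$. Consequently
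\[
\Tr\Sigma_l\le\frac{n!^k}{l!}\int_\Omega|\mathbf h|^2\dd A\le\frac{s^{kn}}{l!}\int_\Omega x^i\dd A\le C\,\frac{s^l}{l!},
\]
with $C$ independent of $l$. So $\det\Sigma_l\le(Cs^l/(l!\,d_l))^{d_l}$. For the ball $B_{s'}$, the matrix $\Sigma_l$ is $s'^{\,l+d}/(l+d)!$ times the identity. Lemma~\ref{lem:gram} therefore gives
\[
\log\frac{s'}s\ \sum_{l\le J}l\,d_l\le\sum_{l\le J}d_l\log\big(C'(l+d)\big).
\]
Letting $J\to\infty$ yields $s'\le s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

By \eqref{eq:bathtub}, it suffices to show that for small $s$ we have $\cJ_s(V)<\cJ_s(\cP_m)$ unless $V$ is a translate of $\cP_m$. Suppose instead that $s_j\to0$, that $V_j$ is not a translate of $\cP_m$, and that
\begin{equation}\label{eq:contra}
\cJ_{s_j}(V_j)\ge\cJ_{s_j}(\cP_m).
\end{equation}
We pass to subsequences freely. Put $u_j=u_{V_j}$ and $\epsilon_j=1-u_m(s_j)\sim s_j^n/n!$. Since $\cJ_{s_j}(\cP_m)\ge cs_j^{n+d}$ and $u_j\le1$, inequality \eqref{eq:contra} implies
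\begin{equation}\label{eq:volume}
|\{1-u_j<\epsilon_j\}|\ge c\,\epsilon_j^{d/n}.
\end{equation}

\medskip
\noindent{\bf Step 1: after translation, $V_j\to\cP_m$.}
The $u_j$ are uniformly Lipschitz and have integral $N_m$. So $\{u_j>1/2\}$ is covered by a bounded number of unit balls. After translation, \eqref{eq:volume} holds for the part of the set lying in the closed unit ball $K$.

The projections $P_j$ onto $V_j$ converge weakly to an operator $0\le A\le I$ of rank at most $N_m$. The functions $G_j=\langle(I-P_j)K_z,K_z\rangle=e^x(1-u_j)$ have plurisubharmonic logarithms. They converge locally uniformly to $G=\|(I-A)^{1/2}K_z\|^2\not\equiv0$.

Let $\mathcal I_a\subset\mathcal O_a$ be generated by the range of $(I-A)^{1/2}$. Every $f\in\mathcal I_a$ satisfies $|f|^2\le CG$ near $a$. The range contains $\ker A$, which has codimension at most $N_m$, and $\mathcal F$ contains all polynomials. Hence Lemma~\ref{lem:lct} applies to $\mathcal I_a$. If the second alternative held at every $a\in K$, the Demailly--Koll\'ar theorem would contradict \eqref{eq:volume}.

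So $\mathcal I_a\subset\mathfrak m_a^n$ for some $a$, and we translate so that $a=0$. Then the range of $I-A$ is orthogonal to $\cP_m$. By the bound on the rank, $A=P$. Therefore $\Tr(P_j-P)^2=2N_m-2\Tr P_jP\to0$.

\medskip
\noindent{\bf Step 2: blow-up at the scale of the perturbation.}
By Lemma~\ref{lem:center} we may assume that $V_j=V_{X_j}$, with $X_j\ne0$ centered and $X_j\to0$. Define $r_j$ by $\|X_j\|_{r_j}=1$. Then $r_j\to0$. If $r_j\le s_j$, then $\|X_j\|_{s_j}^2\le r_j/s_j$. So Proposition~\ref{prop:local} and \eqref{eq:contra} force $s_j\le Cr_j$.

Now let $G_j(\zeta)=r_j^{-n}(1-u_j(\sqrt{r_j}\,\zeta))$. This is \eqref{eq:G} at scale $r_j$, with $\|Y_j\|=1$. The finite matrices $\Pi_nY_j$ and $Y_j^*(I-\Pi_n)Y_j$ converge. Hence, locally uniformly,
\[
G_j\to G=\sum_{|\alpha|=n}|e_\alpha-q_\alpha|^2+\sum_i|h_i|^2 .
\]
Here $q_\alpha=\lim Y_j^*e_\alpha$, there are finitely many $h_i$, and the polynomials $q_\alpha,h_i\in\cP_m$ are not all zero. By \eqref{eq:outer} at scale $r_j$ and the bound $s_j\le Cr_j$, the sets $\{G_j<\epsilon_j/r_j^n\}$ lie in a fixed ball.

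Every polynomial is congruent to an element of $\cP_m$ modulo the $e_\alpha-q_\alpha$. So Lemma~\ref{lem:lct} applies, at each point $a$, to the ideal generated by the $e_\alpha-q_\alpha$ and the $h_i$. Suppose the first alternative holds at $a$. Then all $h_i$ vanish and $e_\alpha-q_\alpha=e_\alpha(\cdot-a)$. So the limit of $(Y_j)_{nm}$ is the adjoint of $a\cdot\partial$, which is multiplication by $\pi z\cdot\bar a$. Since the $Y_j$ are centered, $a=0$. Then all $q_\alpha$ vanish too, a contradiction.

The second alternative therefore holds everywhere. Apply the Demailly--Koll\'ar theorem to $e^{\pi r_j|\zeta|^2}G_j$. We obtain $c'>d/n$ such that, for large $j$ and for $0<y\le1$,
\begin{equation}\label{eq:gain}
|\{G_j<\epsilon_j/r_j^n\}|\le C(\epsilon_j/r_j^n)^{c'},\qquad|\{G<y\}|\le Cy^{c'}.
\end{equation}

\medskip
\noindent{\bf Step 3: conclusion.}
After rescaling, \eqref{eq:volume} reads $|\{G_j<\epsilon_j/r_j^n\}|\ge c(\epsilon_j/r_j^n)^{d/n}$. By \eqref{eq:gain}, $\epsilon_j/r_j^n$ stays away from zero. So it converges to some $y_0\in(0,\infty)$. Divide \eqref{eq:contra} by $r_j^{n+d}$ and pass to the limit. With $G_0=(\pi|\zeta|^2)^n/n!$ we get
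\[
\int_0^{y_0}|\{G<y\}|\dd y=\int(y_0-G)_+\ge\int(y_0-G_0)_+=\int_0^{y_0}|\{G_0<y\}|\dd y .
\]
But Proposition~\ref{prop:lemn} gives $|\{G<y\}|\le|\{G_0<y\}|$ for all $y$. The right-hand side is a constant times $y^{d/n}$, so by \eqref{eq:gain} the inequality is strict for small $y$. This contradiction proves the theorem.\qed

\section{Large measure: proofs of Theorems \ref{thm:asym} and \ref{thm:trace}}\label{sec:large}

\subsection{An interface energy}

For $0<\tau<1$ let
\[
w_\tau(\lambda)=\min\{(1-\tau)\lambda,\ \tau(1-\lambda)\},\qquad\cE_\tau(\Omega)=\Tr w_\tau(\cL_\Omega),\qquad c_\tau=c_{w_\tau}.
\]
Since $(\lambda-\tau)_+=(1-\tau)\lambda-w_\tau(\lambda)$, we have
\begin{equation}\label{eq:legendre}
(1-\tau)|\Omega|-\cE_\tau(\Omega)=\Tr(\cL_\Omega-\tau)_+=\max_{N\ge0}\big(S_N(\Omega)-\tau N\big).
\end{equation}
In particular, (DA) says that disks minimize $\cE_\tau$ when $d=1$.

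By \eqref{eq:ball} and the central limit theorem, $\ell_k\to\Phi(-y)$ if $k=s+y\sqrt s$ and $s\to\infty$. In this range $d_k\sim s^{d-1}/(d-1)!$. The Chernoff bound for the Poisson law justifies dominated convergence. So for $g$ as in Theorem~\ref{thm:trace}, and in every dimension,
\begin{equation}\label{eq:ballasym}
\Tr g(\cL_{B_s})=\sum_kd_k\,g(\ell_k)\sim\frac{s^{d-1/2}}{(d-1)!}\int_\R g(\Phi(y))\dd y=c_g\Per B_s .
\end{equation}

Let $\mathcal U_d$ be the set of symbols $u_A$ with $0\le A\le I$. It is invariant under translations and unitary maps. Since $\kappa_z=\kappa_{z_1}\otimes\kappa_{z'}$, we have $u(\cdot,z')\in\mathcal U_1$ for all $u\in\mathcal U_d$ and all $z'$. Computing in an eigenbasis of $\cL_\Omega$ gives
\begin{equation}\label{eq:energy}
\cE_\tau(\Omega)=\min_{u\in\mathcal U_d}\Big((1-\tau)\int_\Omega(1-u)+\tau\int_{\Omega^c}u\Big).
\end{equation}
The integrand is at least
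\[
W(u):=\min\{(1-\tau)(1-u),\ \tau u\},
\]
with equality if $\Omega=\{u>1-\tau\}$. The function $W$ is $1$-Lipschitz. We write $\gamma(z)=e^{-\pi|z|^2}$.

\subsection{The surface tension in the plane}

Let $Z=(-\frac12,\frac12)^2\subset\C$ and $H=\{\operatorname{Re}z<0\}$.

\begin{lemma}\label{lem:cell}
Let $L_j\to\infty$, and let $u_j\in\mathcal U_1$ satisfy $\int_{L_jZ}|u_j-\mathbf 1_H|=o(L_j^2)$. Then
\[
\beta:=\liminf_j\frac1{L_j}\int_{L_jZ}W(u_j)\ge c_\tau .
\]
\end{lemma}

\begin{proof}
We glue rotated copies of $u_j$ along a nearly circular polygon and compare the result with a disk. Pass to a subsequence realizing $\beta<\infty$, and write $L=L_j$. The constants $C$ below are absolute.

\medskip
\noindent{\bf Step 1: gluing symbols.}
The following is a localization argument of IMS type. Let $\chi=(\chi_0,\dots,\chi_q)$ be real and Lipschitz with $\sum\chi_i^2=1$. Let $u^{(i)}\in\mathcal U_1$, and put $\tilde u=\sum\chi_i^2u^{(i)}$. We claim that $\omega=\{\tilde u>1-\tau\}$, if of finite measure, satisfies
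\begin{equation}\label{eq:glue}
\cE_\tau(\omega)^{1/2}\le\Big(\int W(\tilde u)\Big)^{1/2}+C\|\nabla\chi\|_{L^2}.
\end{equation}

Let $u^{(i)}=u_{A_i}$, and extend $A_i$ by zero to $L^2(\C,\gamma\dd A)$. The map $JF=(\chi_iF)_i$ is an isometry. Put $\tilde A=\bigoplus A_i$ and $A=J^*\tilde AJ$, so that $0\le A\le I$. At the point $z$, the integrand in \eqref{eq:energy} for $\omega$ and $u_A$ equals $\|M_z^{1/2}J\kappa_z\|^2$. Here $M_z=(1-\tau)(I-\tilde A)$ if $z\in\omega$, and $M_z=\tau\tilde A$ otherwise.

Replacing $J\kappa_z$ by $(\chi_i(z)\kappa_z)_i$ turns this quantity into $W(\tilde u(z))$. The squared distance between the two vectors is $\int|\chi(\zeta)-\chi(z)|^2\gamma(\zeta-z)\dd A(\zeta)$. Its integral in $z$ is at most $C\|\nabla\chi\|_{L^2}^2$. Since $\|M_z\|\le1$, Minkowski's inequality gives \eqref{eq:glue}.

\medskip
\noindent{\bf Step 2: the competitor.}
Fix $\delta\in(0,\frac14)$ and $h>1$. Let $\Gamma$ be a regular polygon with $q$ sides of length $1+\delta$. Let $Z_1,\dots,Z_q$ be the unit squares centered at the midpoints of the sides and aligned with them. We fix $q$ so large that the $Z_i$ are disjoint, that $\Gamma\cap Z_i$ is a half square, and that $2\sqrt{\pi|\Gamma|}\ge q$.

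For $i\ge1$, let $u^{(i)}$ be the image of $u_j$ under the orientation-preserving rigid motion taking $LZ$ to $LZ_i$ and $LZ\cap H$ to $L(Z_i\cap\Gamma)$. Let $u^{(0)}=\mathbf 1_{L\Gamma}*\gamma$, which is the symbol of $\cL_{L\Gamma}$. Then
\[
W(u^{(0)})\le|u^{(0)}-\mathbf 1_{L\Gamma}|\le\exp\big(-\pi\operatorname{dist}(z,\partial(L\Gamma))^2\big).
\]
Let $Z_i'$ be the square concentric with $LZ_i$ of side $(1-\delta)L$. The integral of $W(u^{(0)})$ outside the $Z_i'$ is at most $C\delta qL+o(L)$.

The region $LZ_i\setminus Z_i'$ contains $\lfloor\delta L/2h\rfloor$ disjoint concentric square frames of width $h$. Since $\int_{LZ_i}|u^{(i)}-u^{(0)}|=o(L^2)$, the integral over one of these frames is $o(L)$. Let $\phi_i$ equal $\pi/2$ in the square enclosed by this frame and $0$ outside the frame, with $|\nabla\phi_i|\le C/h$. Put $\chi_i=\sin\phi_i$ and $\chi_0=\cos(\sum\phi_i)$. Then
\[
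\int W(\tilde u)\le qL(\beta+C\delta)+o(L),\qquad\|\nabla\chi\|_{L^2}^2\le\frac{CqL}h,\qquad\|\tilde u-\mathbf 1_{L\Gamma}\|_{L^1}=o(L^2).
\]

\medskip
\noindent{\bf Step 3: comparison with the disk.}
The last estimate gives $|\omega|\sim L^2|\Gamma|$. By (DA) and \eqref{eq:ballasym}, $\cE_\tau(\omega)\ge(c_\tau-o(1))\,qL$. Now \eqref{eq:glue} yields $\sqrt{c_\tau}\le\sqrt{\beta+C\delta}+C/\sqrt h$. Let $h\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{The isoperimetric inequality for $\cE_\tau$}

\begin{proposition}\label{prop:iso}
If $|\Omega_j|=|B_j|\to\infty$, then $\liminf_j\cE_\tau(\Omega_j)/\Per B_j\ge c_\tau$. If the quotient converges to $c_\tau$, then $\mathcal A(\Omega_j)\to0$.
\end{proposition}

\begin{proof}
Let $R_j$ be the radius of $B_j$, and let $B^\circ$ be the unit ball. We may pass to subsequences and assume that $\cE_\tau(\Omega_j)=O(R_j^{2d-1})$. Let $u_j$ attain the minimum in \eqref{eq:energy}. Then $\|u_j-\mathbf 1_{\Omega_j}\|_{L^1}=O(R_j^{2d-1})$.

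\medskip
\noindent{\bf Step 1: compactness.}
Let $D_j(y)=|\Omega_j\triangle(\Omega_j+y)|$. Since $\lambda(1-\lambda)\le C_\tau w_\tau(\lambda)$,
\[
\int D_j\gamma=2\Tr\big(\cL_{\Omega_j}-\cL_{\Omega_j}^2\big)=O(R_j^{2d-1}).
\]
The function $D_j$ is subadditive. Averaging $D_j(y)\le D_j(y')+D_j(y-y')$ over $|y'|\le1$ bounds it on the unit ball. Hence $D_j(y)\le C(1+|y|)R_j^{2d-1}$ for all $y$. So $v_j=\mathbf 1_{\Omega_j}*\gamma$ satisfies
\[
\|v_j-\mathbf 1_{\Omega_j}\|_{L^1}+\|\nabla v_j\|_{L^1}\le\int(\gamma+|\nabla\gamma|)D_j=O(R_j^{2d-1}).
\]
By the coarea formula, a rescaled superlevel set $E_j$ of $v_j$ has bounded perimeter and satisfies $|E_j\triangle R_j^{-1}\Omega_j|\to0$.

Let $m_j^1\ge m_j^2\ge\cdots$ be the measures of the intersections of $E_j$ with the cubes of the unit lattice. The Sobolev inequality on a cube gives $\sum_i(m_j^i)^{1-1/(2d)}\le C$. Hence $m_j^i\le Ci^{-2d/(2d-1)}$, which is summable uniformly in $j$. Along a subsequence, group these cubes into classes that stay at bounded distance from one another, and choose a point $y_j^a$ in each class. We obtain at most countably many sets $E^a$ of finite perimeter such that
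\[
E_j-y_j^a\to E^a\ \text{ in }L^1_{\rm loc},\qquad|y_j^a-y_j^b|\to\infty\ \ (a\ne b),\qquad\sum_a|E^a|=|B^\circ| .
\]

\medskip
\noindent{\bf Step 2: blow-up and slicing.}
Fix $a$, and put $\tilde u_j(y)=u_j(R_j(y+y_j^a))$. Then $\tilde u_j\to\mathbf 1_{E^a}$ in $L^1_{\rm loc}$. The measures $\mu_j=R_jW(\tilde u_j)\dd A$ have mass at most $R_j^{1-2d}\cE_\tau(\Omega_j)$. So they converge weakly to a finite measure $\mu^a$. We claim that the density $\beta$ of $\mu^a$ with respect to surface measure on the reduced boundary $\partial^*E^a$ is at least $c_\tau$ almost everywhere.

Take a point of $\partial^*E^a$ at which $\beta$ is finite and can be computed along cubes aligned with the normal; almost every point has this property. After a translation and a unitary map, the point is $0$ and $E^a$ blows up to $H\times\C^{d-1}$. A diagonal argument gives $L_k\to\infty$ and symbols $u_k'\in\mathcal U_d$ with
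\[
L_k^{1-2d}\int_{L_kZ^d}W(u_k')\to\beta,\qquad\varepsilon_k:=L_k^{-2d}\int_{L_kZ^d}|u_k'-\mathbf 1_{H\times\C^{d-1}}|\to0 .
\]
By averaging, there is $z'\in L_kZ^{d-1}$ for which
\[
\frac1{L_k}\int_{L_kZ}W(u_k'(\cdot,z'))+\frac{1}{\sqrt{\varepsilon_k}\,L_k^2}\int_{L_kZ}|u_k'(\cdot,z')-\mathbf 1_H|\le\beta+o(1).
\]
These slices belong to $\mathcal U_1$, so Lemma~\ref{lem:cell} gives $\beta\ge c_\tau$.

\medskip
\noindent{\bf Step 3: conclusion.}
The points $y_j^a$ drift apart, so the contributions of different $a$ add up. By Step 2 and the isoperimetric inequality,
\[
\liminf_j\frac{\cE_\tau(\Omega_j)}{R_j^{2d-1}}\ge c_\tau\sum_a\Per E^a\ge c_\tau\Per B^\circ\sum_a\Big(\frac{|E^a|}{|B^\circ|}\Big)^{1-\frac1{2d}}\ge c_\tau\Per B^\circ .
\]
Equality forces exactly one $E^a$ to have positive measure, and this set must be a ball of radius one. In that case $\mathcal A(\Omega_j)\to0$.
\end{proof}

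\begin{proof}[Proof of Theorem~\ref{thm:trace}]
We have $g=\int w_\tau\dd\nu(\tau)$, where $\nu=-g''$ is a nonzero positive measure on $(0,1)$. Hence $\Tr g(\cL_\Omega)=\int\cE_\tau(\Omega)\dd\nu$ and $c_g=\int c_\tau\dd\nu$. Proposition~\ref{prop:iso} and Fatou's lemma give $\liminf\Tr g(\cL_{\Omega_j})/\Per B_j\ge c_g$. Balls attain this bound by \eqref{eq:ballasym}. If $\mathcal A(\Omega_j)$ stays away from zero, the lower limit in Proposition~\ref{prop:iso} exceeds $c_\tau$ for every $\tau$. The integrated inequality is then strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $|\Omega_j|=|B_j|\to\infty$ and let $N=N(j)$ be arbitrary. We may assume that $\lambda_N(B_j)\to\tau\in[0,1]$.

Suppose first that $\tau=0$, and fix $\eta\in(0,1)$. For large $j$,
\[
S_N(\Omega_j)-S_N(B_j)\le\sum_{k>N}\lambda_k(B_j)\le\frac{\cE_\eta(B_j)}{1-\eta}.
\]
If $\tau=1$, then $S_N(\Omega_j)\le N$ gives in the same way the bound $\cE_{1-\eta}(B_j)/(1-\eta)$. Since $c_\eta$ and $c_{1-\eta}$ tend to $0$ with $\eta$, \eqref{eq:ballasym} settles both cases.

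Let $0<\tau<1$. By \eqref{eq:ballasym}, only $O(\Per B_j)$ eigenvalues of $\cL_{B_j}$ lie between $\tau$ and $\lambda_N(B_j)$. Therefore
\[
S_N(B_j)-\tau N=\Tr(\cL_{B_j}-\tau)_+-o(\Per B_j).
\]
Applying \eqref{eq:legendre} to $\Omega_j$ and to $B_j$, we obtain
\[
S_N(\Omega_j)-S_N(B_j)\le\cE_\tau(B_j)-\cE_\tau(\Omega_j)+o(\Per B_j).
\]
By Proposition~\ref{prop:iso} and \eqref{eq:ballasym}, the right-hand side is at most $o(\Per B_j)$. This proves the first assertion.

If $N=|B_j|+O(\Per B_j)$ and $B_j$ is a translate of $B_s$, then $\lambda_N(B_j)=\ell_k$ with $k=s+O(\sqrt s)$. So $0<\tau<1$. The hypothesis of the second assertion then gives $\cE_\tau(\Omega_j)\le(c_\tau+o(1))\Per B_j$. Proposition~\ref{prop:iso} yields $\mathcal A(\Omega_j)\to0$.
\end{proof}

\section{Comments and Generalizations}\label{sec:comments}

\subsection{Schatten norms}

In the plane, (DA) implies that disks maximize $\Tr\cL_\Omega^p$ for every $p>1$ \cite{Ab}. In all dimensions, balls maximize the Schatten $p$-norm for $p=2$ \cite{NR} and for $p=\infty$ \cite{NT}. By Theorem~\ref{thm:trace} they are asymptotically optimal for each fixed $p>1$. Shell splitting nevertheless destroys the exact inequality.

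\begin{proposition}\label{prop:schatten}
Let $d\ge2$. For every sufficiently large $p<\infty$ there are a set $\Omega$ and a ball $B$ of the same measure with $\Tr\cL_\Omega^p>\Tr\cL_B^p$.
\end{proposition}

\begin{proof}
Let $h(\theta)=\eta(|\theta_1|^2-1/d)$, with $\eta>0$ so small that $b:=d\int e^{-h}|\theta_1|^2\dd\sigma<1$. Let $\Omega=\{x<s+h(\theta)\}$. Since $h$ has mean zero, $|\Omega|=|B_{s'}|$ with $s'=s+O(1/s)$.

The operator $\cL_\Omega$ is diagonal in the monomial basis. As $s\to\infty$, its eigenvalues on $1$ and on $z_1$ are $1-o(p_d(s))$ and $1-(b+o(1))p_d(s)$. For $B_{s'}$ we have $1-\ell_1\sim p_d(s)$ and $1-\ell_2\ge cs\,p_d(s)$. Fix $y$ with $e^{(1-b)y}>d$, and put $p=y/p_d(s)$. Then
\[
\Tr\cL_\Omega^p\ge1+e^{-by}-o(1),\qquad\Tr\cL_{B_{s'}}^p\le1+d\,\ell_1^p+\ell_2^{p-1}|B_{s'}|=1+de^{-y}+o(1).
\]
As $s\to\infty$, the exponent $p$ takes all large values.
\end{proof}

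\subsection{Closed shells at arbitrary measure}

We conjecture that Theorem~\ref{thm:small} holds with $v_0=\infty$. Theorem~\ref{thm:local}(ii) restricts the possible proofs. For instance, symmetrization along complex lines cannot increase $S_N$ for all $N$. If it did, the iteration in Lemma~\ref{lem:gram} would make the ball optimal for open shells as well. A proof has to use that $N$ is a closed-shell number, as Lemma~\ref{lem:lct} does.

\subsection{Open shells}

For the remaining values of $N$, maximizers are not balls, although by Theorem~\ref{thm:asym} they are close to balls when the measure is large and $N$ is in the critical range. We do not know their shape in any case. For $N\le d$, the natural candidates are the superlevel sets of
\[
\big(1+\pi|z_1|^2+\dots+\pi|z_{N-1}|^2\big)e^{-\pi|z|^2}.
\]

\end{document}
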